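\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tdist}{tdist}
\DeclareMathOperator{\tdiam}{tdiam}
\DeclareMathOperator{\tvol}{tvol}
\DeclareMathOperator{\qvol}{qtvol}
\DeclareMathOperator{\tpos}{tpos}
\DeclareMathOperator{\tv}{tv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}

\title{Tropical intrinsic volumes and their isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

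\begin{document}

\begin{abstract}
The volume of the tropical $\epsilon$-neighborhood of a tropical polytope is a polynomial in $\epsilon$.
Its coefficients are tropical analogues of the intrinsic volumes, and we determine all inequalities between them.
If $r_k$ is the radius of the tropical ball with the same $k$th intrinsic volume, then $r_1\geq r_2\geq\dots\geq r_{d-1}\geq0$, and every such sequence occurs.
We describe the cases of equality, and we show that the inequalities also hold for logarithmic images of ordinary convex cones.
Finally, we find the optimal constants in the estimates of classical intrinsic volumes by tropical determinants.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The classical isoperimetric inequality is the last link of a chain.
Steiner's formula assigns to a convex body one intrinsic volume in each dimension, and among all bodies with a given $k$th intrinsic volume the ball maximizes all the higher ones \cite{Schneider}.
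This rests on the Alexandrov--Fenchel inequality, and extensions to non-convex domains require curvature hypotheses; see, e.g., \cite{GuanLi}.
Tropical polytopes are rarely convex in the ordinary sense, and they need not even be pure.
Our main contribution is that they nonetheless satisfy a Steiner formula and the whole chain of sharp isoperimetric inequalities, and that their intrinsic volumes obey no further constraint.

The starting point is the work of Depersin, Gaubert and Joswig \cite{DGJ}.
Prompted by the tropical analysis of central paths in linear programming \cite{ABGJ}, they asked for a metric theory of tropical polytopes.
They defined the tropical volume of a square matrix as the gap between its two best assignments, and they bounded it by the tropical diameter.
They also estimated the volume of an ordinary polytope by a tropical determinant.
Two of their concluding problems ask for lower-dimensional tropical volumes and for the optimal constant in that estimate.
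Loho and Schymura \cite{LS} then derived tropical volumes of all dimensions from a tropical Ehrhart theory.
Those take values in the tropical semiring and differ from the quantities studied here.
Gaubert and MacCaig \cite{GM} showed that the Lebesgue volume of a tropical polytope is hard to approximate.
Recently Rosenmann \cite{Rosenmann} treated volume and surface area for the tropical distance as an anisotropic isoperimetric problem, which corresponds to the last link of our chain.

We define the intrinsic volumes by coordinate projections.
This follows Leinster's integral geometry of the $\ell_1$-norm \cite{Leinster}, as does the idea behind the Steiner formula in Theorem~\ref{thm:steiner}.
The main result consists of the inequalities in Theorem~\ref{thm:main}, their converse in Theorem~\ref{thm:converse}, and the equality cases in Theorem~\ref{thm:equality}.
For the proof we place a tropical hyperplane so that its sectors share one intrinsic volume evenly.
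The existence of such a hyperplane comes from the Steiner formula.
Inside each sector we then apply the colored Kruskal--Katona inequality of Frankl, F\"uredi and Kalai \cite{FFK}.

The argument uses only that the fibers of the coordinate projections are connected.
Hence it also applies to logarithmic images of ordinary convex cones, and the tropical intrinsic volumes turn out to be limits of classical integrals.
In the same section we show that the constant in the volume estimate of \cite{DGJ} can be replaced by one, which is optimal in every dimension.

\section{Tropical intrinsic volumes}
\noindent
For a non-empty set $I\subset[d]$ let $\T_I:=\R^I/\R\1$, and let $\T:=\T_{[d]}$.
The map $\pi_I$ forgets the coordinates outside $I$.
We abbreviate $I\setminus\{i\}$ and $I\cup\{j\}$ to $I-i$ and $I+j$.
Setting $x_i=0$ identifies $\T_I$ with $\R^{I-i}$.
The resulting Lebesgue measure $|\cdot|$ does not depend on $i\in I$, since the changes of coordinates are unimodular.
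If $|I|=1$, then $\T_I$ is a point of measure one.

The \emph{tropical distance} is $\tdist(x,y):=\max_i(x_i-y_i)-\min_i(x_i-y_i)$, and $\tdiam$ is the corresponding diameter.
For $J\subset[d]$ consider the zonotope $Z_J:=\sum_{j\in J}[0,e_j]$ in $\T$.
The unit ball of $\tdist$ is $B:=Z_{[d]}$.
For $c\in\T$ and $i\in I$, the $i$th \emph{sector} of $\T_I$ with apex $c$ is
\[
S_i(c)\ :=\ \{y\in\T_I\mid y_i-c_i\leq y_j-c_j \text{ for all } j\in I\}\enspace.
\]
The sectors cover $\T_I$ and overlap in null sets.
For $c=0$ they cut $\pi_IB$ into $|I|$ unit cubes.

\begin{definition}
For $0\leq k\leq d-1$, the $k$th \emph{tropical intrinsic volume} of a non-empty compact set $K\subset\T$ is
\[
\tv_k(K)\ :=\ \sum_{|I|=k+1}|\pi_IK|\enspace.
\]
For $k\geq1$, its $k$th \emph{intrinsic radius} is the number $r_k(K)\geq0$ with
\[
\tv_k(K)\ =\ d\binom{d-1}{k}\,r_k(K)^k\enspace.
\]
\end{definition}
The normalization gives $r_k(rB)=r$ for all $k$.
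We have $\tv_0(K)=d$ and $\tv_{d-1}(K)=|K|$, and we put $r_0(K)^0:=1$.
The function $\tv_k$ is monotone, homogeneous of degree $k$, and invariant under translations, permutations of the coordinates and $x\mapsto-x$.

A subset of $\T$ is \emph{tropically convex} if its preimage in $\R^d$ is closed under the coordinatewise minimum.
The smallest such set containing the columns of a real $d{\times}m$-matrix $A$ is the \emph{tropical polytope} $\tpos A$.
By the symmetry $x\mapsto -x$, all our results hold for the maximum as well.

\begin{example}\label{ex:perimeter}
If $K=\tpos A$, then $\pi_{\{i,j\}}K$ is the interval spanned by the numbers $a_{i\ell}-a_{j\ell}$.
Thus $\tv_1(K)=\sum_{i<j}\tdist(a_{i\cdot},a_{j\cdot})$.
This is the \emph{tropical perimeter} of the rows of $A$.
\end{example}

\begin{definition}
A non-empty compact set $K\subset\T$ is \emph{fiber-connected} if, for every non-empty $I\subset[d]$, all non-empty fibers of $\pi_I:K\to\T_I$ are connected.
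\end{definition}
Compact tropically convex sets are fiber-connected.
Indeed, two points in one fiber have representatives $x$ and $y$ which agree on $I$.
The points $\min(x+\lambda\1,y)$ and $\min(x,y+\lambda\1)$, for $\lambda\geq0$, join them within that fiber.
Compact sets which are convex in the ordinary sense are fiber-connected, too.
A third family appears in Section~\ref{sec:classical}.

\begin{theorem}[Tropical Steiner formula]\label{thm:steiner}
Let $K$ be fiber-connected, $J\subset[d]$ and $\epsilon\geq0$.
Then $K+\epsilon Z_J$ and all projections $\pi_IK$ are fiber-connected, and
\begin{equation}\label{eq:steiner}
|K+\epsilon Z_J|\ =\ \sum_{I\supset[d]\setminus J,\ I\neq\emptyset}\epsilon^{\,d-|I|}\,|\pi_IK|\enspace.
\end{equation}
In particular, $|K+\epsilon B|=\sum_{k=0}^{d-1}\tv_k(K)\,\epsilon^{d-1-k}$.
\end{theorem}
\begin{proof}
The fibers of $\pi_IK$ are continuous images of fibers of $K$, so $\pi_IK$ is fiber-connected.

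Next we show that $L:=K+[0,\epsilon e_j]$ is fiber-connected.
Fix $I$ and $y\in\T_I$.
If $j\notin I$ or $I=\{j\}$, the fiber of $L$ over $y$ is the sum of a fiber of $K$ and a segment.
Otherwise consider the segment $\sigma:=y-[0,\epsilon e_j]$ in $\T_I$.
The line through $\sigma$ is a fiber of $\pi_{I-j}$, so $\sigma\cap\pi_IK$ is an interval.
Its preimage in $K$ is connected, because $\pi_I:K\to\T_I$ is a closed map with connected fibers.
The fiber of $L$ over $y$ is a continuous image of this preimage.
Repeating the argument shows that $K+\epsilon Z_J$ is fiber-connected.

We prove \eqref{eq:steiner} by induction on $|J|$, for all $d$ at once.
The cases $J=\emptyset$ and $d=1$ are trivial.
Otherwise pick $j\in J$, and let $M:=K+\epsilon Z_{J-j}$.
Each line with direction $e_j$ which meets $M$ does so in an interval.
Hence Fubini's theorem gives
\[
|K+\epsilon Z_J|\ =\ |M|+\epsilon\,|\pi_{[d]-j}M|\ =\ |K+\epsilon Z_{J-j}|+\epsilon\,|\pi_{[d]-j}K+\epsilon Z_{J-j}|\enspace.
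\]
By induction the first summand accounts for the terms of \eqref{eq:steiner} with $j\in I$, and the second one for those with $j\notin I$.
\end{proof}

\begin{corollary}\label{cor:properties}
For $K$ fiber-connected we have
\begin{equation}\label{eq:parallel}
r_k(K+\epsilon B)^k\ =\ \sum_{j=0}^k\binom kj r_j(K)^j\,\epsilon^{k-j}\enspace.
\end{equation}
On fiber-connected sets $\tv_k$ is continuous in the Hausdorff metric.
If $K$, $L$ and $K\cup L$ are fiber-connected, then $\tv_k(K\cup L)+\tv_k(K\cap L)=\tv_k(K)+\tv_k(L)$.
\end{corollary}
\begin{proof}
Applying Theorem~\ref{thm:steiner} to each $\pi_IK$ with $|I|=k+1$ yields
\[
\tv_k(K+\epsilon B)\ =\ \sum_{j=0}^k\binom{d-1-j}{k-j}\tv_j(K)\,\epsilon^{k-j}\enspace,
\]
which is \eqref{eq:parallel}.
If $L\subset K+\epsilon B$, it follows that $\tv_k(L)\leq\tv_k(K)+O(\epsilon)$, uniformly for sets of bounded diameter.
This proves continuity.
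Finally, a connected fiber of $K\cup L$ which meets both closed sets $K$ and $L$ also meets $K\cap L$.
So $\pi_I(K\cap L)=\pi_IK\cap\pi_IL$, and the last claim follows.
\end{proof}

\section{The isoperimetric inequalities}
\noindent
We begin with a triangle inequality for the volumes of the projections.
This is the only step of the proof which uses that the fibers are connected.

\begin{proposition}\label{prop:exchange}
Let $K$ be fiber-connected, $|I|\geq2$ and $j\notin I$.
Then
\[
|\pi_IK|\ \leq\ \sum_{i\in I}|\pi_{I-i+j}K|\enspace.
\]
\end{proposition}
\begin{proof}
After projecting we may assume that $I+j=[d]$.
In $\T$ we then have $e_j=-\sum_{i\in I}e_i$, and so the segment $[0,\epsilon e_j]$ lies in the translate $\epsilon e_j+\epsilon Z_I$.
Using \eqref{eq:steiner} twice we get
\[
|K|+\epsilon\,|\pi_IK|\ \leq\ |K+\epsilon Z_I|\ =\ |K|+\epsilon\sum_{i\in I}|\pi_{I-i+j}K|+O(\epsilon^2)\enspace.
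\]
Now let $\epsilon$ tend to zero.
\end{proof}

The next result provides one apex which is balanced for all projections of a given dimension taken together.
It is a relative of the tropical centerpoint theorem \cite{GaubertMeunier}.
The convex function in the proof is the usual one from semi-discrete optimal transport \cite{AHA}.

\begin{proposition}\label{prop:apex}
Let $2\leq p\leq d$, and let $K$ be compact with $V:=\tv_{p-1}(K)>0$.
Assume that $K$ is fiber-connected or that $p=d$.
Then there is a point $c\in\T$ such that
\[
\sum_{|I|=p,\ I\ni i}|\pi_IK\cap S_i(c)|\ =\ \frac Vd\qquad\text{for all } i\in[d]\enspace.
\]
\end{proposition}
\begin{proof}
Throughout, $I$ ranges over the $p$-subsets of $[d]$.
Put $m_I:=|\pi_IK|$ and $M(U):=\sum_{I\subset U}m_I$.
We claim that
\begin{equation}\label{eq:hall}
M(U)\ <\ \frac{|U|}{d}\,V\qquad\text{for } \emptyset\neq U\subsetneq[d]\enspace.
\end{equation}
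This is clear if $M(U)=0$, which covers the case $p=d$.
Otherwise $u:=|U|\geq p$.
For $j\notin U$ we sum Proposition~\ref{prop:exchange} over all $I\subset U$, and we obtain
\[
M(U)\ \leq\ (u-p+1)\sum_{J\subset U,\ |J|=p-1}m_{J+j}\enspace.
\]
The sets $J+j$ are pairwise distinct as $J$ and $j$ vary, and none of them lies in $U$.
Therefore
\[
V\ \geq\ M(U)\Bigl(1+\frac{d-u}{u-p+1}\Bigr)\ >\ M(U)\,\frac du\enspace,
\]
which proves \eqref{eq:hall}.

Represent the points of $\T_I$ by vectors with coordinate sum zero, and define
\[
\Phi(c)\ :=\ \sum_I\int_{\pi_IK}\max_{i\in I}(c_i-y_i)\,dy\ -\ \frac Vd\sum_{i=1}^dc_i\qquad\text{for } c\in\R^d\enspace.
\]
This function is invariant under adding multiples of $\1$.
The integrands are Lipschitz in $c$, and for each $c$ the maximum is attained only once for almost all $y$.
So $\Phi$ is differentiable, and $\partial\Phi/\partial c_i$ is the difference between the two sides of the desired equation.
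It remains to show that $\Phi$ attains its minimum.

Normalize $\min_ic_i=0$, and let $U_t:=\{i\mid c_i\leq t\}$.
Since $K$ is bounded, $\Phi(c)$ differs by a bounded amount from
\[
\sum_Im_I\max_{i\in I}c_i-\frac Vd\sum_{i=1}^dc_i\ =\ \int_0^{\max_ic_i}\Bigl(\frac{|U_t|}{d}V-M(U_t)\Bigr)\,dt\enspace.
\]
By \eqref{eq:hall} the integrand is at least a positive constant which does not depend on $c$.
Hence $\Phi(c)$ tends to infinity with $\tdist(c,0)$, and a minimum exists.
\end{proof}

The following inequality is the continuous form of the theorem of Frankl, F\"uredi and Kalai \cite{FFK}.
As we need the case of equality, we include a proof.
It uses the entropy method in the manner of Chao and Yu \cite{ChaoYu}.

\begin{proposition}\label{prop:colored}
Let $1\leq k<n$.
For each $J\subset[n]$ of size $k$ or $k+1$ let $C_J\subset\R^J$ be compact, such that the coordinate projection of $C_J$ lies in $C_{J'}$ whenever $J'\subset J$.
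Put $f_\ell:=\sum_{|J|=\ell}|C_J|$.
If $f_{k+1}=\binom n{k+1}r^{k+1}$ with $r>0$, then $f_k\geq\binom nkr^k$.
In case of equality there are sets $E_1,\dots,E_n\subset\R$ of measure $r$ such that each $C_J$ agrees with $\prod_{j\in J}E_j$ up to a null set.
\end{proposition}
\begin{proof}
Equip $[n]\times\R$ with the product of the counting measure and the Lebesgue measure.
We call the first component of an element its \emph{color}.
For $\ell\in\{k,k+1\}$ let $\Omega_\ell$ be the set of ordered $\ell$-tuples of elements with distinct colors whose second components form a point of $C_J$, where $J$ is their set of colors.
The measure of $\Omega_\ell$ is $\ell!\,f_\ell$.

Let $(X_1,\dots,X_{k+1})$ be uniformly distributed on $\Omega_{k+1}$.
These random variables are exchangeable.
All marginals have bounded densities with bounded support, so the differential entropies
\[
h_s\ :=\ h(X_s\mid X_1,\dots,X_{s-1})
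\]
are finite.
Fix $s\leq k$, and put $q:=n-s+1$.
By exchangeability, $h_s-h_{s+1}$ is the mutual information of $X_s$ and $X_{s+1}$ given $X_1,\dots,X_{s-1}$.

Condition on the values of $X_1,\dots,X_{s-1}$.
Then $X_s$ and $X_{s+1}$ have the same law $\mu$, which involves at most $q$ colors, with probabilities $\mu_j$.
Their joint law $\rho$ is concentrated on the set $F$ of pairs with distinct colors.
Let $\rho'$ be $\mu\otimes\mu$ conditioned on $F$.
Writing $D$ for relative entropy, we find
\begin{equation}\label{eq:information}
D(\rho\,\|\,\mu\otimes\mu)\ =\ D(\rho\,\|\,\rho')-\log\Bigl(1-\sum_j\mu_j^2\Bigr)\ \geq\ \log\frac q{q-1}\enspace.
\end{equation}
Equality requires that $\rho=\rho'$ and that the $q$ colors are equally likely.

Averaging \eqref{eq:information} shows that the numbers $g_s:=h_s-\log(n-s+1)$ satisfy $g_1\geq\dots\geq g_{k+1}$.
By the chain rule, $h_1+\dots+h_{k+1}=\log((k+1)!\,f_{k+1})$.
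Since $(X_1,\dots,X_k)$ lies in $\Omega_k$, we also have $h_1+\dots+h_k\leq\log(k!\,f_k)$.
That is,
\[
g_1+\dots+g_{k+1}\ =\ (k+1)\log r\qquad\text{and}\qquad g_1+\dots+g_k\ \leq\ \log\Bigl(f_k\big/\tbinom nk\Bigr)\enspace.
\]
The monotonicity gives $g_1+\dots+g_k\geq k\log r$, and the inequality follows.

Now assume equality.
Then $(X_1,\dots,X_k)$ is uniform on $\Omega_k$, and \eqref{eq:information} is almost surely tight for each $s$.
The law $\nu$ of $X_1$ thus gives mass $1/n$ to each color.
By induction on $s$, the law of $(X_1,\dots,X_s)$ is $\nu^{\otimes s}$ conditioned on distinct colors.
Indeed, if this holds for $s$, then $\mu$ is $\nu$ conditioned on the unused colors, and $\rho=\rho'$ gives the claim for $s+1$.

Let $\varphi_j$ be the density of $\nu$ on the color $j$, and let $E_j:=\{\varphi_j>0\}$.
For $|J|=\ell\in\{k,k+1\}$, the function $\prod_{j\in J}\varphi_j$ is almost everywhere equal to the indicator function of $C_J$ times a positive constant which depends only on $\ell$.
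So $C_J$ agrees with $\prod_{j\in J}E_j$ up to a null set, and the measure of this set depends only on $\ell$.
As $1\leq k<n$, all $E_j$ have the same measure.
The value of $f_{k+1}$ shows that this measure is $r$.
\end{proof}

\begin{theorem}[Tropical isoperimetric inequalities]\label{thm:main}
Let $K\subset\R^d/\R\1$ be a tropical polytope or, more generally, a fiber-connected set.
Then
\[
\tfrac12\tdiam K\ \geq\ r_1(K)\ \geq\ r_2(K)\ \geq\ \dots\ \geq\ r_{d-1}(K)\enspace.
\]
Moreover, the inequalities $r_k(K)\geq r_{d-1}(K)$ hold for every non-empty compact set $K$.
\end{theorem}
\begin{proof}
Each $|\pi_{\{i,j\}}K|$ is at most $\tdiam K$, and $2r_1(K)$ is the average of these numbers.
This is the first inequality.

Let $1\leq k\leq d-2$, and assume that $r:=r_{k+1}(K)>0$.
Choose $c$ by Proposition~\ref{prop:apex} with $p=k+2$, and translate $K$ so that $c=0$.
For $i\in[d]$ and non-empty $J\subset[d]-i$ define
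\begin{equation}\label{eq:sector}
C^i_J\ :=\ \bigl\{(x_j-x_i)_{j\in J}\bigm| x\in K\bigr\}\cap\R^J_{\geq0}\enspace.
\end{equation}
This is the set $\pi_{J+i}K\cap S_i(0)$ in the coordinates where $x_i=0$.
For fixed $i$ these sets are compact, and $C^i_J$ projects into $C^i_{J'}$ for $J'\subset J$.
Put $f^i_\ell:=\sum_{|J|=\ell}|C^i_J|$.
Since the sectors subdivide each $\T_I$, we have
\[
\tv_\ell(K)\ =\ \sum_{i=1}^df^i_\ell\qquad\text{for } 1\leq\ell\leq d-1\enspace.
\]
The choice of $c$ says that $f^i_{k+1}=\binom{d-1}{k+1}r^{k+1}$ for every $i$.
Proposition~\ref{prop:colored}, with $n=d-1$, yields $f^i_k\geq\binom{d-1}kr^k$.
Summing over $i$ we arrive at $r_k(K)\geq r$.

If $K$ is merely compact, with $|K|>0$, we choose $c$ for $p=d$.
Then $f^i_{d-1}=r_{d-1}(K)^{d-1}$ for every $i$.
Applying Proposition~\ref{prop:colored} repeatedly gives $f^i_k\geq\binom{d-1}kr_{d-1}(K)^k$, and we sum as before.
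\end{proof}

Together with \eqref{eq:parallel} this gives an inequality of Brunn--Minkowski type in each dimension.

\begin{corollary}
If $K$ is fiber-connected, then $r_k(K+\epsilon B)\geq r_k(K)+\epsilon$ for $1\leq k\leq d-1$ and $\epsilon\geq0$.
\end{corollary}

\section{Extremal tropical polytopes}
\noindent
We first show that the list of inequalities between the intrinsic volumes is complete.

\begin{theorem}\label{thm:converse}
For any $\rho_1\geq\dots\geq\rho_{d-1}\geq0$ there is a tropical polytope $K\subset\R^d/\R\1$ with $r_k(K)=\rho_k$ for all $k$.
\end{theorem}
\begin{proof}
For $\emptyset\neq J\subsetneq[d]$ let $D_J\subset\R^d$ be the box $[0,\rho_{|J|}]^J\times\{0\}^{[d]\setminus J}$.
Let $D$ be the union of these boxes, and let $K$ be its image in $\T$.
For $x,y\in D$ and $\lambda\geq0$ we have $0\leq\min(x+\lambda\1,y)\leq y$, so this point lies in $D$.
Hence $K$ is tropically convex.
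Each box lies in the tropical convex hull of its vertices, and thus $K$ is a tropical polytope.

Let $|I|=k+1$.
The boxes with $|J|<k$ project to null sets in $\T_I$.
Those with $|J|\geq k$ project into $\rho_k\pi_IB$.
The boxes $D_{I-i}$, for $i\in I$, project onto the sectors of that ball.
We conclude that $|\pi_IK|=|\rho_k\pi_IB|$, which means that $r_k(K)=\rho_k$.
\end{proof}

\begin{remark}
If $K$ is convex in the ordinary sense, the numbers $r_k(K)^k$ are normalized mixed volumes of $K$ and $B$.
They are log-concave by the Alexandrov--Fenchel inequality, and this implies Theorem~\ref{thm:main} for such $K$.
That route is closed for tropical polytopes.
By Theorem~\ref{thm:converse} we can have $r_1>r_2=r_3>0$, which violates log-concavity.
\end{remark}

The $k$th intrinsic volume ignores pieces of dimension less than $k$.
So the equality cases must be described through projections.

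\begin{theorem}\label{thm:equality}
Let $K$ be non-empty, compact and tropically convex.
Let $1\leq k\leq d-2$ and $r>0$.
Then $r_k(K)=r_{k+1}(K)=r$ if and only if there is a point $c$ such that $\pi_IK$ agrees with $\pi_I(c+rB)$ up to a null set whenever $|I|\in\{k+1,k+2\}$.
Moreover, $r_1(K)=r_{d-1}(K)=r$ if and only if $K$ is a tropical ball of radius $r$.
\end{theorem}
\begin{proof}
Both conditions are clearly sufficient.
Assume that $r_k(K)=r_{k+1}(K)=r$, and return to the proof of Theorem~\ref{thm:main}, with $c=0$.
Proposition~\ref{prop:colored} must be tight for every $i$.
So there are bounded sets $E^i_j\subset\R_{\geq0}$ of measure $r$ such that the set $C^i_J$ from \eqref{eq:sector} agrees with $\prod_{j\in J}E^i_j$ up to a null set, for $|J|\in\{k,k+1\}$.
It suffices to show that each $E^i_j$ agrees with $[0,r]$ up to a null set.

Fix $i\neq j$ and a set $I$ of size $k+2$ which contains both.
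Let $e$ be the essential supremum of $E^i_j$.
Choose $y\in C^i_{I-i}$, $z\in C^j_{I-j}$ and $\lambda\in(0,e)$ uniformly and independently.
We view $y$ and $z$ as vectors in $\R^I$ with $y_i=z_j=0$.
By tropical convexity the vector
\[
w\ :=\ \min(y,z+\lambda\1)
\]
represents a point of $\pi_IK$.
It is non-negative with $w_i=0$, so it belongs to $C^i_{I-i}$.

For each value of $\lambda$ the event $y_j>\lambda$ has positive probability, and on this event $w_j=\lambda$.
Given $\lambda$ and $y_j$, the coordinates $w_\ell=\min(y_\ell,z_\ell+\lambda)$ for $\ell\neq i,j$ are independent and have densities.
Hence, on that event, the law of $w$ is absolutely continuous on $\R^{I-i}$.
It follows that there $w_j\in E^i_j$ almost surely.
Thus almost every $\lambda\in(0,e)$ lies in $E^i_j$, and so $e=r$, as required.

Finally, let $r_1(K)=r_{d-1}(K)=r$.
Then $r_2(K)=r$ by Theorem~\ref{thm:main}.
By the first part, the compact intervals $\pi_{\{i,j\}}K$ are those of a ball $c+rB$.
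This forces $K\subset c+rB$.
The two sets have the same volume, and $K$ is closed, so they coincide.
\end{proof}

Recall from \cite{DGJ} that $\tvol A$, for a square matrix $A$, is the difference between the best and the second best value in the assignment problem with weights $A$.

\begin{corollary}\label{cor:perimeter}
Let $A\in\R^{d\times m}$ with $d\geq3$, and let $p>0$ be the tropical perimeter of its rows.
Then $K:=\tpos A$ satisfies
\[
|K|\ \leq\ d\,\Bigl(\frac{p}{d(d-1)}\Bigr)^{d-1}\enspace,
\]
with equality if and only if $K$ is a tropical ball.
If $m=d$, then $\tvol A\leq2r_1(K)\leq\tdiam K$.
\end{corollary}
\begin{proof}
The first claim combines Example~\ref{ex:perimeter} with Theorems~\ref{thm:main} and~\ref{thm:equality}.
For the second one, exchange the columns which an optimal permutation assigns to the rows $i$ and $j$.
This changes its value by at most $\tdist(a_{i\cdot},a_{j\cdot})$.
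Now average over all pairs.
\end{proof}

The outer inequality in the last statement is the isodiametric inequality of \cite{DGJ}.
Its extremal polytopes of diameter two all have $r_1=1$, and the higher intrinsic radii distinguish between them.

\begin{example}
For $d=3$ those extremal polytopes are, up to translation, the polygons given by $x_1=0$, $|x_2|\leq1$, $|x_3|\leq1$ and $\lambda-2\leq x_2-x_3\leq\lambda$, where $0\leq\lambda\leq2$.
Their area is $3-(\lambda-1)^2$.
So $r_2=r_1$ holds only for $\lambda=1$, which is the ball.
\end{example}

\section{Classical volumes and dequantization}\label{sec:classical}
\noindent
In this section the tropical addition is the maximum.
Let $C\neq\{0\}$ be a closed convex cone in $\R^d_{>0}\cup\{0\}$.
Its image $\Log C\subset\T$ under the coordinatewise logarithm is compact.
A fiber of $\pi_I$ on $\Log C$ is the image of the convex set of those $x\in C$ which have prescribed positive coordinates in $I$.
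So $\Log C$ is fiber-connected.
The number $|\pi_I\Log C|$ is the integral of $\prod_{j\in I-i}dx_j/x_j$ over the projection of $C$ to $\R^I$, in the chart $x_i=1$.
Therefore Theorem~\ref{thm:main} is also a chain of inequalities between classical integrals.
It is sharp for the cones $\{x\geq0\mid x_i\leq e^rx_j\text{ for all }i,j\}$.
The tropical intrinsic volumes are the limits of these integrals.

\begin{proposition}
Let $A\in\R^{d\times m}$, and let $C_t$ be the convex cone spanned by the columns of the matrix $(t^{a_{ij}})$.
Then
\[
\lim_{t\to\infty}\frac{\tv_k(\Log C_t)}{(\log t)^k}\ =\ \tv_k(\tpos A)\enspace.
\]
\end{proposition}
\begin{proof}
A sum of $m$ non-negative numbers lies between their maximum and $m$ times their maximum.
Hence the Hausdorff distance between $(\log t)^{-1}\Log C_t$ and $\tpos A$ is at most $\log m/\log t$.
Now apply Corollary~\ref{cor:properties}.
\end{proof}

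We turn to the Euclidean volume.
For $A\in\R_{\geq0}^{d\times m}$ let $\conv A$ be the ordinary convex hull of the columns.
For $1\leq k\leq\min(d,m)$ let $\tau_k(A)$ be the largest product of $k$ entries of $A$ which lie in distinct rows and distinct columns.
So $\log\tau_k(A)$ is the largest tropical $k{\times}k$-minor of $\Log A$.
In particular, $\log\tau_d(A)$ is the upper dequantized volume $\qvol^+(\Log A)$ of \cite{DGJ}.
It is shown there that $\vol\conv A\leq\alpha(d+1)\,\tau_d(A)$, where $\alpha$ is the size of a triangulation.
We write $V_k$ for the classical intrinsic volumes, so that $V_d=\vol$.

\begin{theorem}\label{thm:constant}
For $A\in\R_{\geq0}^{d\times m}$ and $1\leq k\leq\min(d,m)$ we have
\[
V_k(\conv A)\ \leq\ \binom dk\,\tau_k(A)\enspace.
\]
In particular, $\vol\conv A\leq\exp(\qvol^+(\Log A))$.
Equality holds for all $k$ if the columns of $A$ are the vertices of the unit cube.
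\end{theorem}
\begin{proof}
Let $P$ be a full-dimensional polytope which contains the origin, and let $a\in\lambda P$ with $\lambda\geq1$.
We claim that
\begin{equation}\label{eq:point}
V_k(\conv(P\cup\{a\}))\ \leq\ \lambda\,V_k(P)\enspace.
\end{equation}
By Kubota's formula \cite{Schneider}, $V_k$ is a constant multiple of the average volume of the projections to $k$-dimensional subspaces.
So it suffices to treat the volume.
Let $h_F\geq0$ be the distance from the origin to the hyperplane of a facet $F$.
The pyramids with apex $0$ over the facets, of heights $h_F$, subdivide $P$.
Adding $a$ attaches a pyramid to each facet visible from $a$, and its height is at most $(\lambda-1)h_F$.
The added volume is thus at most $(\lambda-1)\vol P$, which proves \eqref{eq:point}.

By continuity we may assume that all entries of $A$ are positive.
The number $\log\tau_k(A)$ is the maximum of $\sum x_{ij}\log a_{ij}$ over all $x\geq0$ with total sum $k$ whose row and column sums are at most one.
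Indeed, this is a network flow problem, and so it has an integral optimum.
Linear programming duality yields numbers $u_i\geq0$, $v_j\geq0$ and $w\in\R$ with
\[
\log a_{ij}\ \leq\ w+u_i+v_j\qquad\text{and}\qquad kw+\sum_iu_i+\sum_jv_j\ =\ \log\tau_k(A)\enspace.
\]
Consider the box $Q:=\prod_i[0,e^{w+u_i}]$.
Its $k$th intrinsic volume is the $k$th elementary symmetric function of its side lengths, which is at most $\binom dk\exp(kw+\sum_iu_i)$.
The $j$th column of $A$ lies in $e^{v_j}Q$.
We add the columns to $Q$ one at a time.
By \eqref{eq:point}, the $j$th step multiplies $V_k$ by at most $e^{v_j}$.
The final polytope contains $\conv A$, and the inequality follows.
For the vertices of the unit cube we have $V_k=\binom dk$ and $\tau_k=1$.
\end{proof}

\section{Concluding remarks}

We close with some questions which our arguments do not answer.

\begin{itemize}
\item Is there an exact version of Theorem~\ref{thm:main} which counts lattice points in the projections, as the full theorem of \cite{FFK} does for colored complexes?
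\item Which continuous, translation invariant valuations exist on compact tropically convex sets, besides the functions $\tv_k$?
\item The constants in Theorem~\ref{thm:constant} are optimal whenever $m\geq2^d$. We have not determined the best constants for a fixed smaller number of points. Likewise, Theorem~\ref{thm:converse} does not control the number of generators.
\item Our results are metric, and we draw no conclusion about the complexity of linear programming, which motivated \cite{DGJ}. Do the higher intrinsic volumes of the logarithmic image of a feasible region have an algorithmic meaning?
\end{itemize}

\end{document}
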